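\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\sweep}{\textsc{Sweep}}
\newcommand{\explore}{\textsc{Explore}}

\title{Gross Substitutes on a Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a gross substitutes function, or of a sum of two such functions, under a budget that may not be exceeded. This problem includes budgeted welfare maximization in combinatorial auctions and budgeted matroid intersection. Shioura gave polynomial-time approximation schemes in which the degree of the polynomial grows with $1/\epsilon$. To our knowledge, efficient schemes, in which the degree is constant, were known only for additive objectives over matroids and matchings.

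We give an efficient scheme for the sum of any two gross substitutes functions. For a single function, and for auctions with any number of bidders, the dependence on $\epsilon$ is $2^{O(\epsilon^{-1}\log \epsilon^{-1})}$. For auctions this is optimal up to the logarithm: two bidders already require $2^{\Omega(1/\epsilon)}$ value queries.

The analysis resembles an argument of D\"utting, Ezra, Feldman and Kesselheim from contract design: substitutes displace each other one at a time, so a potential function can count the displacements.
\end{abstract}

\section{Introduction}

Gross substitutes valuations, introduced by Kelso and Crawford~\cite{KC82}, are the standard tractable model of markets with indivisible goods. The greedy algorithm finds a buyer's favorite bundle, and a welfare-maximizing allocation can be computed in polynomial time. Both tasks become NP-hard once there is a budget, since they then contain the knapsack problem.

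Shioura~\cite{Shi15} showed that budgeted maximization admits a polynomial-time approximation scheme (PTAS), both for one gross substitutes function and for a sum of two. Such schemes guess the most valuable elements of an optimal solution, which puts $1/\epsilon$ in the exponent of the input size. On the negative side, Doron-Arad, Kulik and Shachnai~\cite{DKS24} ruled out a fully polynomial scheme in the oracle model, already for additive values on a matroid.

This leaves the possibility of an \emph{efficient} scheme (EPTAS), one that runs in time $g(\epsilon)\cdot\poly(|I|)$ on inputs of length $|I|$. Doron-Arad et al.~\cite{DKS23a,DKS23b} obtained such schemes for additive values on matroids, matchings and intersections of two matroids. They group elements by value and keep a few cheap elements from each group. For a general gross substitutes function this grouping is unavailable, because the value of an element depends on what else is chosen. As far as we know, the existence of an EPTAS has remained open even for a single function.

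\subsection{Our Contribution}

We resolve this question, and for auctions we determine the dependence on $\epsilon$ up to a logarithmic factor in the exponent.

\paragraph{The budgeted problem.}
There are $n$ actions with additive costs, and a budget $B$. The value of a set $S$ is $f_1(S)+f_2(S)$, where $f_1$ and $f_2$ are gross substitutes. They need not be monotone, and they may take the value $-\infty$ to express matroid constraints. We seek a set of maximum value among those of cost at most $B$. In an auction, an action assigns an item to a bidder, $f_1$ is the welfare, and $f_2$ forbids assigning an item twice.

\paragraph{Computing near-optimal sets.}
Our first result applies to the problem in full generality.

\medskip
\noindent\textbf{Main Theorem 1:} Maximizing a sum of two gross substitutes functions under a budget admits a deterministic EPTAS that uses only value queries.
\medskip

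Under standard assumptions, neither the number of functions nor the number of budgets can be increased. Three functions express three-dimensional matching, which is APX-hard~\cite{Kan91}. Two budgets express two-dimensional knapsack, which has no EPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$~\cite{KS10}.

Our approach shares scaled costs and single swaps with the analysis of combinatorial contracts by D\"utting, Ezra, Feldman and Kesselheim~\cite{DEFK21}. They scale all costs by a common factor and follow the demanded set. Generically, at each change one action enters, possibly in place of a cheaper one. A potential function then bounds the number of changes by $O(n^2)$.

We use a different potential to obtain a bound that does not depend on $n$. We sweep through the actions from cheap to expensive while holding a small set. A new action enters, possibly in place of a cheaper one, only if this raises the value noticeably. With the value as the potential, only $\poly(1/\epsilon)$ actions ever enter. The key observation is that an action that fails to enter is redundant in \emph{every} small context: some cheaper action that did enter is almost as good there. This replaces Shioura's enumeration by a search tree of bounded size. The low-value part of the solution is then found by scaling the costs and walking by single swaps at one critical value.

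For auctions this approach is close to the best possible.

\medskip
\noindent\textbf{Main Theorem 2:} Budgeted welfare maximization with any number of gross substitutes bidders has a $(1-\epsilon)$-approximation in time $2^{O(\epsilon^{-1}\log\epsilon^{-1})}\cdot\poly(|I|)$. Every $(1-\epsilon)$-approximation algorithm, even a randomized one, needs $2^{\Omega(1/\epsilon)}$ value queries on instances with two bidders and $O(1/\epsilon)$ items.
\medskip

The upper bound also holds for a single gross substitutes function. It covers budgeted bipartite matching, where the scheme of~\cite{DKS23b} has dependence $2^{O(\epsilon^{-2}\log\epsilon^{-1})}$.

\paragraph{Open problems.}
Our bounds for auctions differ by a logarithmic factor in the exponent. For two arbitrary functions our dependence on $\epsilon$ is $2^{O(\epsilon^{-5})}$, which we have not optimized. Our lower bound uses both functions, and we do not know whether a single function admits a dependence of $2^{o(1/\epsilon)}$.

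\subsection{Related Work}

\paragraph{Budgeted optimization.}
Lagrangian relaxation followed by a walk between two optimal solutions was used for spanning trees by Ravi and Goemans~\cite{RG96}, and for matchings and matroid intersection by Berger et al.~\cite{BBGS11}. Shioura~\cite{Shi15} extended this approach to sums of two gross substitutes functions. Section~\ref{sec:round} gives a short version of this known step, and we claim no novelty for its guarantee. Hassin and Levin~\cite{HL04} gave an EPTAS for budgeted spanning trees.

\paragraph{Representative sets.}
The plan of turning a PTAS into an EPTAS through a small set of representatives is taken from Doron-Arad et al.~\cite{DKS23a,DKS23b}. Our contribution is to construct such sets when values depend on the context. The branching in Section~\ref{sec:two} resembles constructions for several matroids in~\cite{DKS23b} and by Huang and Ward~\cite{HW23}. Accepting a swap only when it gains enough is familiar from streaming algorithms~\cite{CK15}.

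\paragraph{Critical values.}
A rank potential like that of~\cite{DEFK21} was used earlier by Rote~\cite{Rot10} for point matching under translations along a line. Baldwin et al.~\cite{BDFS26} extend the quadratic bound to a class that allows complements. For matchings, and hence for sums of two gross substitutes functions, there can be super-polynomially many critical values~\cite{DFG24}, so we cannot enumerate them. In multi-agent contract design, Feldman et al.~\cite{FSS26} give an EPTAS for weighted matroid rank functions, but prove APX-hardness for gross substitutes. Our results show that no such separation occurs for an additive budget.

\paragraph{Oracle lower bounds.}
Hiding one basis in a paving matroid goes back to Lov\'asz~\cite{Lov81} and Jensen and Korte~\cite{JK82}. Doron-Arad et al.\ applied it to budgeted matroids~\cite{DKS24} and to exact matroid intersection~\cite{DKS24b}. Section~\ref{sec:lower} adapts this device to auctions.

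\subsection{Paper Structure}

Section~\ref{sec:model} defines the problem, and Section~\ref{sec:insights} derives the properties of single swaps that we need. Section~\ref{sec:auctions} presents the algorithm and analyzes it for auctions. Section~\ref{sec:two} treats two arbitrary functions, and Section~\ref{sec:lower} proves the lower bound. One routine proof is in the appendix.

\section{The Budgeted Gross Substitutes Problem}
\label{sec:model}

\paragraph{Gross substitutes functions.}
Let $A$ be a set of $n$ actions. We consider functions $f:2^A\to\mathbb{R}\cup\{-\infty\}$ with $f(\emptyset)=0$. A set is \emph{admissible} for $f$ if its value is finite. We write $S+a$ for $S\cup\{a\}$, $S-a$ for $S\setminus\{a\}$, and $f(a)$ for $f(\{a\})$. For admissible $S$ and $a\notin S$, let $f(a\mid S)=f(S+a)-f(S)$.

We call $f$ \emph{gross substitutes} if, for all admissible $S,T$ and all $a\in S\setminus T$, at least one of the following holds:
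\begin{align}
f(S)+f(T)&\le f(S-a)+f(T+a), \tag{E1}\label{E1}\\
f(S)+f(T)&\le f(S-a+b)+f(T+a-b)\quad\text{for some } b\in T\setminus S. \tag{E2}\label{E2}
\end{align}
This \emph{exchange property} is also called M$^\natural$-concavity. For valuations it is equivalent to the condition of Kelso and Crawford~\cite{FY03}.

Taking $T=\emptyset$ shows that subsets of admissible sets are admissible. Taking $T\subseteq S$ then gives \emph{submodularity}:
\begin{equation}\label{eq:sub}
f(S)-f(S-a)\le f(a\mid T)\qquad\text{for admissible } S,\ a\in S,\ T\subseteq S-a.
\end{equation}
The class is closed under adding an additive function, deleting actions, passing to $S\mapsto f(X\cup S)-f(X)$ for admissible $X$, and summing functions on disjoint ground sets. It contains the function that is $0$ on the independent sets of a matroid and $-\infty$ elsewhere.

We use two further known results.

\begin{fact}[Murota and Shioura~\cite{MS99}; see also~\cite{Mur03}]\label{fact:card}
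If $f$ is gross substitutes, $S$ and $T$ are admissible, $a\in S\setminus T$, and $|S|\le|T|$, then \eqref{E2} holds.
\end{fact}

\begin{fact}[Murota~\cite{Mur96,Mur03}]\label{fact:split}
Let $g_1,g_2$ be gross substitutes with rational finite values. In polynomial time, using value queries, one can compute a maximizer of $g_1+g_2$ and an additive function $p$ such that
\[
\max(g_1+g_2)=\max(g_1-p)+\max(g_2+p).
\]
In particular, every maximizer of $g_1+g_2$ maximizes both $g_1-p$ and $g_2+p$.
\end{fact}

\paragraph{The optimization problem.}
We are given gross substitutes functions $f_1,f_2$, and we set $F=f_1+f_2$. Action $a$ has cost $c(a)\ge0$, and $c(S)=\sum_{a\in S}c(a)$. A set $S$ is \emph{feasible} if $F(S)$ is finite and $c(S)\le B$. Subsets of feasible sets are feasible, and $F$ satisfies~\eqref{eq:sub}. Let $\OPT$ be the largest value of a feasible set.

\medskip
\begin{tabular}{ll}
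\multicolumn{2}{l}{\textsf{BUDGETED-GS}:}\\
\textbf{Input:} & Costs $c$, budget $B\ge 0$, value oracles for $f_1,f_2$, and $\epsilon\in(0,1/2]$\\
\textbf{Output:} & A feasible set $S$ with $F(S)\ge(1-\epsilon)\OPT$
\end{tabular}
\medskip

\noindent Costs, the budget and all finite values are integers. The input length $|I|$ is $n$ plus the largest bit length among them.

\paragraph{Auctions and partition instances.}
In a \emph{partition instance}, the actions are divided into groups. The function $f_2$ is $0$ on sets with at most one action per group, and $-\infty$ elsewhere. With singleton groups this is the problem for a single function.

An auction with gross substitutes valuations $v_1,\dots,v_m$ is a partition instance. Its actions are the pairs (bidder, item), grouped by item, and each pair has its own cost. We let $f_1(S)=\sum_i v_i(S_i)$, where $S_i$ is the set of items paired with bidder $i$ in $S$.

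\begin{example}
There are three actions and two machines, and $f(S)$ is the largest revenue of an assignment of actions in $S$ to distinct machines. On the first machine the actions earn $3,2,2$. On the second they earn $0,0,1$. The costs are $1,1,2$ and the budget is $3$. The optimum is $\{1,3\}$, with value $4$. Action $2$ is cheaper than action $3$, and $f(2)=f(3)$. Yet it cannot stand in for action $3$, because $f(\{1,2\})=3$.
\end{example}

\section{Structural Insights}
\label{sec:insights}

We record two ways in which a gross substitutes function allows progress by one swap. The first concerns maximizers.

\begin{observation}\label{obs:step}
Let $U,T$ maximize a gross substitutes function $g$, and let $e\in U\sd T$. There is a maximizer $U'$ that differs from $U$ in $e$ and in at most one other action of $U\sd T$, and that satisfies $|U'\setminus U|\le1$. It can be found with $O(n)$ value queries.
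\end{observation}

\begin{proof}
Apply the exchange property to $U$, $T$ and $e$, with the set containing $e$ in the role of $S$. Both resulting sets are maximizers. The one obtained from $U$ has the form $U-e$ or $U-e+b$ if $e\in U$, and $U+e$ or $U+e-b$ otherwise.
\end{proof}

The second drives our sweep. Fix a gross substitutes function $h$, an integer $K\ge1$ and a number $\eta>0$.

\begin{definition}
Let $T$ be admissible with $|T|\le K$. An action $a\notin T$ \emph{improves} $T$ if some set $T'$ of the form $T+a$ or $T+a-b$, with $b\in T$, satisfies $|T'|\le K$ and $h(T')\ge h(T)+\eta$. To \emph{update} $T$ by $a$ is to replace it by such a set $T'$.
\end{definition}

\begin{observation}\label{obs:potential}
If $h(a)\le M$ for all actions $a$, where $M\ge0$, then a sequence of updates that starts from $\emptyset$ has length at most $KM/\eta$.
\end{observation}

\begin{proof}
The potential $h(T)$ starts at $0$ and grows by at least $\eta$ per update. By~\eqref{eq:sub} it never exceeds $KM$.
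\end{proof}

Now fix an admissible set $Z$, which we think of as a context, and an action $x\notin Z$. Call an action $b$ \emph{inferior} (to $x$ at $Z$, under $h$) if
\[
b\in Z\qquad\text{or}\qquad h(b\mid Z)\le h(x\mid Z)-\eta .
\]
The next lemma is the key to our results. Its hypothesis involves the context $Z$, but its conclusion can be tested without knowing $Z$.

\begin{lemma}\label{lem:swap}
Suppose that $|Z|<K$ and $h(x\mid Z)\ge\eta$. Let $T$ be admissible with $|T|\le K$. If all actions in $T$ are inferior, then $x$ improves $T$.
\end{lemma}

\begin{proof}
The action $x$ is not inferior, so $x\notin T$. Apply the exchange property with $S=Z+x$ and $a=x$. If \eqref{E2} holds for some $b\in T\setminus Z$, then, since $b$ is inferior,
\[
h(T+x-b)\ge h(T)+h(x\mid Z)-h(b\mid Z)\ge h(T)+\eta .
\]
Otherwise \eqref{E1} holds, and Fact~\ref{fact:card} gives $|T|<|Z+x|\le K$. Then $|T+x|\le K$ and $h(T+x)\ge h(T)+h(x\mid Z)\ge h(T)+\eta$.
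\end{proof}

\section{Auctions and Partition Instances}
\label{sec:auctions}

In this section we prove the upper bound of Main Theorem~2.

\begin{theorem}\label{thm:partition}
On partition instances, \textsf{BUDGETED-GS} can be solved deterministically in time $2^{O(\epsilon^{-1}\log\epsilon^{-1})}\cdot\poly(|I|)$.
\end{theorem}

We first present an algorithm that applies to every instance, given a way to compute representative sets. We then show that these sets are small for partition instances.

Delete every action with $c(a)>B$ or $F(a)\le0$. By~\eqref{eq:sub} this does not change $\OPT$. If no action remains, return $\emptyset$. Otherwise let $M=\max_aF(a)$, so that $M\le\OPT\le nM$. We try every estimate
\[
V\in\{M,2M,4M,\dots,2^{\lceil\log_2n\rceil}M\}.
\]
Each estimate is at least every $F(a)$, and one of them satisfies $\OPT\le V<2\,\OPT$. For a given $V$, set
\[
k=\lceil14/\epsilon\rceil,\qquad \delta=V/k,\qquad \eta=V/k^2,\qquad K=k^2+1 .
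\]

\begin{definition}\label{def:rep}
A set $R\subseteq P$ \emph{represents} $P\subseteq A$ if the following holds. For every $Z$ with $|Z|<K$ and $F(Z)$ finite, and every $x\in P\setminus Z$ with $F(x\mid Z)\ge0$, there is $r\in R\setminus Z$ with
\[
c(r)\le c(x)\qquad\text{and}\qquad F(r\mid Z)\ge F(x\mid Z)-2\eta .
\]
\end{definition}

For a feasible set $X$, let
\[
P(X)=\{a\notin X: F(a\mid X)>\delta\}
\]
be the set of actions that are still valuable. The \emph{residual instance} of $X$ has actions $A\setminus(X\cup P(X))$, functions $S\mapsto f_i(X\cup S)-f_i(X)$, and budget $B-c(X)$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1.} For each estimate $V$, call $\explore(\emptyset)$. Return the best recorded set.

\smallskip
$\explore(X)$:
\begin{enumerate}
\item Solve the residual instance of $X$ up to an additive error of $3\delta$, obtaining a set $W$. Record $X\cup W$.
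\item If $|X|<k$, compute a set $R$ that represents $P(X)$. Call $\explore(X+r)$ for every $r\in R$ with $c(X+r)\le B$.
\end{enumerate}}}
\medskip

\begin{theorem}\label{thm:generic}
Algorithm~1 solves \textsf{BUDGETED-GS}. If representative sets of size at most $\rho$ can be computed in time $\rho\cdot\poly(k,|I|)$, then it runs in time $(\rho+1)^{k+1}\cdot\poly(k,|I|)$.
\end{theorem}

Section~\ref{sec:round} implements Step~1 in polynomial time. Section~\ref{sec:replace} proves Theorem~\ref{thm:generic}. Section~\ref{sec:size} shows that $\rho=O(k^{10})$ suffices for partition instances, which gives Theorem~\ref{thm:partition}.

\subsection{Rounding at a Critical Value}
\label{sec:round}

The following lemma applies to every residual instance.

\begin{lemma}\label{lem:round}
Consider an instance with $F(a)\le\delta$ for all actions $a$, where $\delta\geq 0$. A feasible set $W$ with $F(W)\ge\OPT-3\delta$ can be found in polynomial time.
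\end{lemma}

Scale the costs by $\lambda$, and let $L(\lambda)=\max_S\,(F(S)-\lambda c(S))$. For $\lambda\ge0$ we have $\OPT\le L(\lambda)+\lambda B$. We need the critical value at which the cost of the maximizer passes $B$. The appendix shows how to find it by bisection.

\begin{observation}\label{obs:critical}
In polynomial time one can find either a feasible maximizer of $F$, or a number $\lambda\ge0$ and two maximizers $S^-,S^+$ of $F-\lambda c$ with $c(S^-)\le B<c(S^+)$.
\end{observation}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
In the first case of Observation~\ref{obs:critical} we are done. In the second, Fact~\ref{fact:split} gives an additive function $p$ such that $S^-$ and $S^+$ both maximize each of
\[
g_1=f_1-\lambda c-p\qquad\text{and}\qquad g_2=f_2+p .
\]
If $a\in S\in\{S^-,S^+\}$, then $g_i(a)\ge g_i(S)-g_i(S-a)\ge0$ by~\eqref{eq:sub}. Moreover, $g_1(a)+g_2(a)+\lambda c(a)=F(a)\le\delta$. Hence
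\begin{equation}\label{eq:small}
g_1(a),\ g_2(a),\ \lambda c(a)\in[0,\delta]\qquad\text{for all } a\in S^-\cup S^+ .
\end{equation}

We maintain a maximizer $U_1$ of $g_1$ and a maximizer $U_2$ of $g_2$, starting from $U_1=U_2=S^-$. Until both equal $S^+$, we choose an index $i$ and an action $e$ as follows.
\begin{itemize}
\item If $U_1=U_2$, let $i=1$ and pick any $e\in U_1\sd S^+$.
\item Otherwise pick any $e\in U_1\sd U_2$, and let $i$ be the index with $e\in U_i\sd S^+$.
\end{itemize}
We then move $U_i$ toward $S^+$ by applying Observation~\ref{obs:step} to $g_i$ and $e$.

Every step decreases $|U_1\sd S^+|+|U_2\sd S^+|$, so there are at most $2n$ steps. Both sets stay inside $S^-\cup S^+$. Furthermore, $|U_1\sd U_2|\le2$ at all times. Indeed, a step of the first kind creates at most two differences, and a step of the second kind removes the difference $e$ and creates at most one.

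Let $W=U_1\cap U_2$. By~\eqref{eq:sub} and~\eqref{eq:small}, $g_i(W)\ge g_i(U_i)-\delta\,|U_i\setminus W|$. Adding these two inequalities shows that, throughout the process,
\[
F(W)-\lambda c(W)\ge L(\lambda)-2\delta .
\]
The set $W$ starts at $S^-$, ends at $S^+$, and gains at most one action per step. Return $W$ just before its cost first exceeds $B$. By~\eqref{eq:small}, $\lambda c(W)\ge\lambda B-\delta$. Therefore $F(W)\ge L(\lambda)+\lambda B-3\delta\ge\OPT-3\delta$.
\end{proof}

\subsection{Replacing Actions by Representatives}
\label{sec:replace}

Fix the estimate with $\OPT\le V<2\,\OPT$. Every set $X$ passed to \explore\ is feasible and satisfies $F(X)\ge|X|\delta$. Let $\OPT(X)$ be the largest value of a feasible superset of $X$.

Definition~\ref{def:rep} covers only small contexts, whereas an optimal solution may be large. The next lemma closes this gap.

\begin{lemma}\label{lem:replace}
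Let $X$ be passed to \explore, and let $R$ represent $P(X)$. Suppose that a feasible set $O\supseteq X$ with $F(O)=\OPT(X)$ contains an action $x\in P(X)$. Then there is $r\in R$ such that $X+r$ is feasible and $\OPT(X+r)\ge\OPT(X)-4\eta$.
\end{lemma}

We first derive Theorem~\ref{thm:generic} from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
For each estimate, the recursion has depth at most $k$ and degree at most $\rho$. Together with Lemma~\ref{lem:round}, this gives the running time. All recorded sets are feasible.

For the estimate fixed above, let $X$ be a largest explored set with $\OPT(X)\ge\OPT-4\eta|X|$. Such a set exists, since $\emptyset$ qualifies. Let $O$ attain $\OPT(X)$.

Suppose that $O$ contains some $x\in P(X)$. Then $(|X|+1)\delta<F(X+x)\le V=k\delta$, so $|X|<k$ and Step~2 is executed. Lemma~\ref{lem:replace} now contradicts the choice of $X$. Hence $O\setminus X$ is feasible for the residual instance, and the set recorded at $X$ has value at least
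\[
\OPT(X)-3\delta\ \ge\ \OPT-4\eta k-3\delta\ =\ \OPT-\frac{7V}{k}\ \ge\ (1-\epsilon)\OPT. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:replace}]
Let $Y=O-x$. Since $Y$ is a feasible superset of $X$, we have $F(x\mid Y)\ge0$.

We extract a small context from $Y$. Start with $Z=X$. While some $y\in Y\setminus Z$ has $F(y\mid Z)>\eta$, add it to $Z$. At the end,
\begin{equation}\label{eq:tiny}
F(y\mid Z)\le\eta\qquad\text{for all } y\in Y\setminus Z .
\end{equation}
Since $Z$ is feasible and $\delta\ge\eta$, we have $|Z|\eta\le F(Z)\le V$. Thus $|Z|\le k^2<K$. Also $F(x\mid Z)\ge F(x\mid Y)\ge0$. By Definition~\ref{def:rep}, there is $r\in R\setminus Z$ with $c(r)\le c(x)$ and
\begin{equation}\label{eq:r}
F(r\mid Z)\ge F(x\mid Z)-2\eta\ge F(O)-F(Y)-2\eta .
\end{equation}

\textbf{Case 1:} $r\in Y$. By~\eqref{eq:tiny} and~\eqref{eq:r}, $F(Y)\ge F(O)-3\eta$. The set $Y$ is feasible and contains $X+r$, as required.

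\textbf{Case 2:} $r\notin Y$. For each $i\in\{1,2\}$, apply the exchange property of $f_i$ with $S=Z+r$, $T=Y$ and $a=r$. This gives a set $D_i\subseteq Y\setminus Z$ with $|D_i|\le1$ and
\[
f_i\bigl((Y+r)\setminus D_i\bigr)\ge f_i(Y)+f_i(r\mid Z)-\sum_{y\in D_i}f_i(y\mid Z).
\]
Let $D=D_1\cup D_2$ and $O'=(Y+r)\setminus D$. By~\eqref{eq:sub}, also removing an action $y\in D\setminus D_i$ lowers $f_i$ by at most $f_i(y\mid Z)$. So the inequality remains true with $D$ in place of $D_i$. Summing over $i$ and using~\eqref{eq:tiny} and~\eqref{eq:r}, we get
\[
F(O')\ge F(Y)+F(r\mid Z)-\sum_{y\in D}F(y\mid Z)\ge F(O)-4\eta .
\]
Finally, $O'\supseteq X+r$ and $c(O')\le c(Y)+c(r)\le c(O)\le B$.
\end{proof}

\subsection{Bounding the Size of the Representative Set}
\label{sec:size}

The functions $f_1$ and $f_2$ may be large even though their sum is not, so we first normalize them. For any instance, define the gross substitutes functions
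\[
h_1(S)=f_1(S)+\sum_{a\in S}f_2(a)+2V|S|,\qquad
h_2(S)=f_2(S)-\sum_{a\in S}f_2(a)+2V|S| .
\]
Then $h_1(S)+h_2(S)=F(S)+4V|S|$, and $h_i(a)\le3V$ for every action $a$. Since marginal values are therefore at most $3V$,
\begin{equation}\label{eq:positive}
F(x\mid Z)\ge0\quad\Longrightarrow\quad h_i(x\mid Z)\ge V\ge\eta\ \text{ for } i=1,2 .
\end{equation}
By Observation~\ref{obs:potential}, a sequence of updates under $h_i$ has length at most
\[
N=3VK/\eta=3k^2(k^2+1).
\]

\paragraph{The sweep.}
For $Q\subseteq A$, the procedure $\sweep(Q)$ starts with $T=\emptyset$ and scans $Q$ in order of non-decreasing cost. Whenever the scanned action improves $T$ under $h_1$, it updates $T$. It returns all actions that ever entered $T$.

\begin{lemma}\label{lem:sweep}
$\sweep(Q)$ has at most $N$ actions. For every $Z$ with $|Z|<K$ and $F(Z)$ finite, and every $x\in Q\setminus Z$ with $F(x\mid Z)\ge0$, it contains an action $r\notin Z$ with
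\[
c(r)\le c(x)\qquad\text{and}\qquad h_1(r\mid Z)>h_1(x\mid Z)-\eta .
\]
\end{lemma}

\begin{proof}
There is one update per returned action, which gives the size bound. Consider the moment at which $x$ is scanned. If $T$ contains an action that is not inferior to $x$ at $Z$, take it as $r$. Otherwise $x$ improves $T$, by~\eqref{eq:positive} and Lemma~\ref{lem:swap}, and we take $r=x$.
\end{proof}

For a single function, $\sweep(P)$ already represents $P$. In a partition instance the replacement must also avoid the groups used by $Z$. We arrange this by repeating the sweep.

\begin{proposition}\label{prop:partition}
In a partition instance, every $P\subseteq A$ is represented by a set of size at most $KN(N+1)=O(k^{10})$, which can be computed in time $\poly(k,|I|)$.
\end{proposition}

\begin{proof}
Let $P_1=P$. For $j=1,\dots,K$, let $R_j=\sweep(P_j)$, and obtain $P_{j+1}$ from $P_j$ by deleting every group that meets $R_j$. Call a group \emph{marked} if it meets some $R_j$. There are at most $KN$ marked groups. Let $R$ be the union of $R_1,\dots,R_K$ and of the sets $\sweep(P\cap G)$ for all marked groups $G$. The size and time bounds follow.

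Let $Z$ and $x$ be as in Definition~\ref{def:rep}, and let $G$ be the group of $x$. Since $F(Z+x)$ is finite, $G$ is disjoint from $Z$. Here $h_1(S)=f_1(S)+2V|S|$. It therefore suffices to find $r\in R$ that satisfies the conclusion of Lemma~\ref{lem:sweep} and whose group is disjoint from $Z$.

If $G$ is marked, apply Lemma~\ref{lem:sweep} to $P\cap G$. If not, then $x\in P_j$ for every $j$, and the lemma gives an action $r_j\in R_j$ for every $j$. These $K$ actions lie in distinct groups. As $|Z|<K$, one of these groups is disjoint from $Z$.
\end{proof}

Theorem~\ref{thm:generic} now gives a running time of $k^{O(k)}\cdot\poly(|I|)$, which proves Theorem~\ref{thm:partition}.

\section{Beyond Partition Instances}
\label{sec:two}

We next prove Main Theorem~1. A replacement must now be good under two arbitrary functions at once. We keep one set for each function and branch on which of them to update.

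\begin{theorem}\label{thm:two}
\textsf{BUDGETED-GS} can be solved deterministically in time $2^{O(\epsilon^{-5})}\cdot\poly(|I|)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:generic}, it suffices to represent any $P\subseteq A$ by a set of size at most $2^{2N}=2^{O(k^4)}$, in time $2^{2N}\cdot\poly(k,|I|)$.

We build a binary tree whose nodes are pairs $(T_1,T_2)$, with root $(\emptyset,\emptyset)$. Call an action of $P$ \emph{eligible} at a node if it improves $T_1$ under $h_1$ and also improves $T_2$ under $h_2$. A node with no eligible action is a leaf. Any other node is labeled by a cheapest eligible action $r$ and has two children. In child $i$, the set $T_i$ is updated by $r$ and the other set is unchanged.

Along a path from the root, each set is updated at most $N$ times. So the depth is at most $2N$, and the set $R$ of labels has fewer than $2^{2N}$ elements. Each node takes polynomial time.

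To see that $R$ represents $P$, let $Z$ and $x$ be as in Definition~\ref{def:rep}. We descend from the root, maintaining that every action of $T_i$ is inferior to $x$ at $Z$ under $h_i$, for $i=1,2$. By~\eqref{eq:positive} and Lemma~\ref{lem:swap}, $x$ is eligible at any such node. Hence the node is not a leaf, and its label $r$ satisfies $c(r)\le c(x)$. If $r$ is inferior under some $h_i$, we move to child $i$, which preserves the invariant.

The descent never reaches a leaf, so it stops at a label $r$ that is inferior under neither function. Then $r\notin Z$, and $h_i(r\mid Z)>h_i(x\mid Z)-\eta$ for $i=1,2$. Adding these inequalities and subtracting $4V$ gives $F(r\mid Z)>F(x\mid Z)-2\eta$.
\end{proof}

\section{A Lower Bound for Two Bidders}
\label{sec:lower}

Finally, we show that the dependence on $1/\epsilon$ must be exponential.

\begin{theorem}\label{thm:lower}
Let $\ell\ge2$ be even, and let $\epsilon<2/(5\ell)$. Consider budgeted auctions with $2\ell$ items and two bidders with monotone gross substitutes valuations. An algorithm that finds a $(1-\epsilon)$-approximation with probability at least $1/2$ on every such auction makes at least $\frac12\binom{\ell}{\ell/2}-1$ value queries in the worst case.
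\end{theorem}

Since $\binom{\ell}{\ell/2}\ge2^\ell/(\ell+1)$, taking the largest permitted $\ell$ gives the bound $2^{\Omega(1/\epsilon)}$. This completes Main Theorem~2.

\begin{proof}
The items form $\ell$ pairs $\{a_t,b_t\}$. Let $D=\{b_1,\dots,b_\ell\}$. Call a set \emph{balanced} if it has exactly one item from each pair and exactly $\ell/2$ items from $D$. There are $\binom{\ell}{\ell/2}$ balanced sets, and any two differ on at least two pairs. For a balanced set $H$, define
\[
r_H(S)=
\begin{cases}
\ell-1 & \text{if $S$ is balanced and } S\ne H,\\
\min\{|S|,\ell\} & \text{otherwise.}
\end{cases}
\]

We check that $r_H$ is a matroid rank function. Its marginal values are $0$ or $1$, so it suffices to verify that
\[
r_H(S+a)+r_H(S+b)\ge r_H(S)+r_H(S+a+b)
\]
for distinct $a,b\notin S$. The function $\min\{|S|,\ell\}$ satisfies this inequality, with slack $1$ when $|S|=\ell-1$. Passing to $r_H$ lowers the left side only when $|S|=\ell-1$. It then lowers it by at most $1$, because $S+a$ and $S+b$ cannot both be balanced.

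Let $v_1(S)=r_H(S)+|S\cap D|$, and let $v_2(S)$ be the number of pairs that $S$ meets. Matroid rank functions are gross substitutes~\cite{Shi15}, so both valuations are monotone and gross substitutes. Giving an item of $D$ to bidder~1 costs $1$, all other assignments are free, and the budget is $\ell/2$.

A feasible allocation $(S_1,S_2)$ has welfare
\[
r_H(S_1)+|S_1\cap D|+v_2(S_2)\le\ell+\ell/2+\ell=5\ell/2 .
\]
Giving $H$ to bidder~1 and the rest to bidder~2 attains this bound. Conversely, suppose that equality holds. Then $S_2$ meets every pair, so $S_1$ has at most one item per pair. Moreover, $r_H(S_1)=\ell$ and $|S_1\cap D|=\ell/2$. So $S_1$ is balanced and has rank $\ell$, which means that $S_1=H$. Welfare is integral and $\epsilon\cdot5\ell/2<1$. Hence every $(1-\epsilon)$-approximation gives $H$ to bidder~1.

Choose $H$ uniformly at random, and fix the coins of an algorithm that makes at most $q$ queries. Simulate it for up to $q$ queries, answering as though every balanced set had rank $\ell-1$. Unless one of these queries is $H$, the true run coincides with the simulation. So the algorithm succeeds only if $H$ is among $q+1$ sets that do not depend on $H$: the simulated queries and the simulated bundle of bidder~1. Its success probability is therefore at most $(q+1)/\binom{\ell}{\ell/2}$.
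\end{proof}

\begin{remark}
\emph{The same bound holds for budgeted matroid intersection. Use the matroid with rank function $r_H$ and the partition matroid of the pairs. Give $a_t$ weight $1$ and cost $0$, give $b_t$ weight $2$ and cost $1$, and keep the budget $\ell/2$. Then $H$ is the only feasible set of weight $3\ell/2$, and every other feasible set weighs less.}
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BDFS26} E.~Baldwin, P.~D\"utting, M.~Feldman, and M.~Schlesinger. Combinatorial contracts through demand types. arXiv:2604.15125, 2026.

\bibitem{BBGS11} A.~Berger, V.~Bonifaci, F.~Grandoni, and G.~Sch\"afer. Budgeted matching and budgeted matroid intersection via the gasoline puzzle. \emph{Mathematical Programming}, 128, 2011.

\bibitem{CK15} A.~Chakrabarti and S.~Kale. Submodular maximization meets streaming: matchings, matroids, and more. \emph{Mathematical Programming}, 154, 2015.

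\bibitem{DKS23a} I.~Doron-Arad, A.~Kulik, and H.~Shachnai. An EPTAS for budgeted matroid independent set. In \emph{SOSA}, 2023.

\bibitem{DKS23b} I.~Doron-Arad, A.~Kulik, and H.~Shachnai. An EPTAS for budgeted matching and budgeted matroid intersection via representative sets. In \emph{ICALP}, 2023.

\bibitem{DKS24} I.~Doron-Arad, A.~Kulik, and H.~Shachnai. Lower bounds for matroid optimization problems with a linear constraint. In \emph{ICALP}, 2024.

\bibitem{DKS24b} I.~Doron-Arad, A.~Kulik, and H.~Shachnai. You (almost) can't beat brute force for 3-matroid intersection. Preprint, 2024.

\bibitem{DEFK21} P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim. Combinatorial contracts. In \emph{FOCS}, 2021.

\bibitem{DFG24} P.~D\"utting, M.~Feldman, and Y.~Gal Tzur. Combinatorial contracts beyond gross substitutes. In \emph{SODA}, 2024.

\bibitem{FSS26} M.~Feldman, M.~Schlesinger, and S.~Shani. Settling the complexity landscape of multi-agent contracts with binary actions. arXiv:2609.34665, 2026.

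\bibitem{FY03} S.~Fujishige and Z.~Yang. A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research}, 28(3), 2003.

\bibitem{HL04} R.~Hassin and A.~Levin. An efficient polynomial time approximation scheme for the constrained minimum spanning tree problem using matroid intersection. \emph{SIAM Journal on Computing}, 33(2), 2004.

\bibitem{HW23} C.-C.~Huang and J.~Ward. FPT-algorithms for the $\ell$-matchoid problem with a coverage objective. \emph{SIAM Journal on Discrete Mathematics}, 37(2), 2023.

\bibitem{JK82} P.~M.~Jensen and B.~Korte. Complexity of matroid property algorithms. \emph{SIAM Journal on Computing}, 11(1), 1982.

\bibitem{Kan91} V.~Kann. Maximum bounded 3-dimensional matching is MAX SNP-complete. \emph{Information Processing Letters}, 37(1), 1991.

\bibitem{KC82} A.~S.~Kelso and V.~P.~Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50(6), 1982.

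\bibitem{KS10} A.~Kulik and H.~Shachnai. There is no EPTAS for two-dimensional knapsack. \emph{Information Processing Letters}, 110(16), 2010.

\bibitem{Lov81} L.~Lov\'asz. The matroid matching problem. In \emph{Algebraic Methods in Graph Theory}. North-Holland, 1981.

\bibitem{Mur96} K.~Murota. Valuated matroid intersection I: Optimality criteria; II: Algorithms. \emph{SIAM Journal on Discrete Mathematics}, 9(4), 1996.

\bibitem{Mur03} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{MS99} K.~Murota and A.~Shioura. M-convex function on generalized polymatroid. \emph{Mathematics of Operations Research}, 24(1), 1999.

\bibitem{RG96} R.~Ravi and M.~X.~Goemans. The constrained minimum spanning tree problem. In \emph{SWAT}, 1996.

\bibitem{Rot10} G.~Rote. Partial least-squares point matching under translations. In \emph{EuroCG}, pages 249--251, 2010.

\bibitem{Shi15} A.~Shioura. Polynomial-time approximation schemes for maximizing gross substitutes utility under budget constraints. \emph{Mathematics of Operations Research}, 40(1), 2015.

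\end{thebibliography}

\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Observation~\ref{obs:critical}]
Fact~\ref{fact:split} lets us maximize $F-\lambda c$ for any rational $\lambda$. If the maximizer found at $\lambda=0$ costs at most $B$, return it. Otherwise call it $S^+$, and let $C=c(A)\ge1$.

Let $\Lambda=1+\sum_a\max\{F(a),0\}$. At $\lambda=\Lambda$, every set of positive cost is worse than $\emptyset$. So a maximizer $S^-$ at $\Lambda$ has cost $0$. Bisect $[0,\Lambda]$, keeping a maximizer $S^+$ of cost greater than $B$ at the left endpoint and a maximizer $S^-$ of cost at most $B$ at the right endpoint. Stop when the interval is shorter than $1/C^2$. This takes polynomially many steps.

The function $L$ is convex and piecewise linear on $\mathbb{R}$. Its breakpoints are fractions with denominator at most $C$, so the final closed interval contains at most one of them. It contains at least one, because $c(S^-)\ne c(S^+)$. Call this breakpoint $\lambda$.

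If an endpoint differs from $\lambda$, then $L$ is differentiable at that endpoint and linear between it and $\lambda$. The maximizer kept there is therefore also a maximizer at $\lambda$. Hence both $S^-$ and $S^+$ are maximizers at
\[
\lambda=\frac{F(S^+)-F(S^-)}{c(S^+)-c(S^-)} . \qedhere
\]
\end{proof}

\end{document}
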